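\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KO}{\widetilde{KO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Totally geodesic fibrations of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
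Fibrations of spheres by great spheres go back to Hopf. Their analogues in compact symmetric spaces of higher rank have been studied in special cases, and mostly under the assumption that the fibres are equidistant. Without this assumption, we determine all irreducible simply connected compact symmetric spaces of rank $\geq 2$ that are fibred by totally geodesic submanifolds. They are the simple Lie groups, $SU_{2n}/Sp_n$, $SO_{2n}/U_n$, $SO_7/SO_2SO_5$ and $SO_8/SO_3SO_5$. The same list describes the spaces that carry a totally geodesic foliation with nonflat leaves. For spaces of nonzero Euler characteristic we show that every totally geodesic foliation is a fibration, and we find all possible leaves.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric spaces contain many totally geodesic submanifolds, but it is rarely possible to fill a compact symmetric space with disjoint ones. The model examples are the Hopf fibrations of odd-dimensional spheres and the twistor fibration $\CC P^{2n+1} \to \HH P^n$. Ferus (\cite{F70}) showed that the dimension of a totally geodesic foliation of a sphere is restricted by the Radon--Hurwitz numbers. On the other hand, Gluck and Warner (\cite{GW83}) found that already the great circle fibrations of $S^3$ form an infinite-dimensional family. So the natural thing to classify is the spaces on which such fibrations exist, and this paper deals with the following question:

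\smallskip
\textit{Which irreducible compact symmetric spaces of higher rank are fibred by totally geodesic submanifolds?}

\smallskip
Most previous work concerns Riemannian foliations, whose leaves are locally equidistant. Escobales (\cite{E75}) and Ranjan (\cite{R85}) classified the Riemannian submersions with totally geodesic fibres from spheres. Speran\c{c}a (\cite{Sp17}) did this for compact Lie groups, answering a question of Ranjan, and Murphy and Nagy (\cite{MN19}) classified the complex Riemannian foliations of irreducible compact Hermitian symmetric spaces. As noted in \cite{Sp17}, for general symmetric spaces even the Riemannian case was unknown. The Riemannian assumption is a real restriction: $SO_8$ has a foliation by totally geodesic $7$-spheres that is not Riemannian (see \cite{KS12}, \cite{Sp17}). In another direction, Schultz (\cite{Sc81}) studied homogeneous spaces that do not fibre at all. This approach alone cannot answer our question. For example, the circle acts freely on $SO_{p+q}/SO_pSO_q$ whenever $p$ and $q$ are odd.

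Our starting point is that a totally geodesic fibration of $M = G/K$ reduces the principal $K$-bundle $G \to M$ to a proper subgroup $H$ of $K$ (Section \ref{fol}). For spheres such reductions were studied by Leonard (\cite{L71}) and by \v{C}adek and Crabb (\cite{CC06}). Our main tool is a general obstruction (Proposition \ref{variety}). Consider, in a complexified Cartan subalgebra of $K$, the common zeros of the $G$-invariant polynomials of low degree. Every irreducible component of this set is conjugate into a complexified Cartan subalgebra of $H$, and its symmetries in the Weyl group of $K$ come from the Weyl group of $H$. We use this as follows.

(i) {\sc Grassmannians.} For most Grassmannians the zero set is so large that $H = K$ (Proposition \ref{classical}). The space $SU_n/SO_n$ needs an argument modulo $2$ (Proposition \ref{AI}). For Grassmannians of real $2$-planes and $3$-planes we are led to vector cross products (Lemma \ref{cross}), which explains the two sporadic examples.

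(ii) {\sc Hermitian symmetric spaces.} The fibres turn out to be Hermitian. We identify them from the triviality of their normal bundle (Section \ref{herm}).

(iii) {\sc Exceptional symmetric spaces.} In the remaining inner cases the zero set contains eigenvectors of Weyl group elements, which force $H$ to have maximal rank (Lemma \ref{maxrank}). For $E_6/Sp_4$ we combine this idea with cohomology modulo $2$ (Proposition \ref{EI}). For $E_6/F_4$ the obstruction lies in real $K$-theory (Proposition \ref{EIV}).

All foliations and fibrations are smooth, with connected leaves of positive dimension and codimension. Our main results are the following.

\begin{thm} \label{main}
Let $M$ be an irreducible simply connected Riemannian symmetric space of compact type with $\rk(M) \geq 2$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $M$ is fibred by totally geodesic submanifolds;
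\item[(ii)] $M$ has a totally geodesic foliation all of whose leaves are compact;
\item[(iii)] $M$ has a totally geodesic foliation with a nonflat leaf;
\item[(iv)] $M$ is a simple Lie group or one of the spaces
\[
SU_{2n}/Sp_n \ (n \geq 3), \quad SO_{2n}/U_n \ (n \geq 4), \quad SO_7/SO_2SO_5, \quad SO_8/SO_3SO_5.
\]
\end{itemize}
\end{thm}

\begin{thm} \label{maininner}
Let $M$ be as in Theorem \ref{main} and assume that $\chi(M) \neq 0$. Then every totally geodesic foliation of $M$ is a fibration with congruent fibres $\Sigma$, and up to scaling $(M,\Sigma)$ is one of the first three pairs in Table \ref{list}.
\end{thm}

Note that $SO_8/U_4 \cong SO_8/SO_2SO_6$. These theorems settle the existence question for fibrations. For general foliations they leave one case open. On $SU_n/SO_n$, $E_6/Sp_4$, $E_6/F_4$ and $SO_{p+q}/SO_pSO_q$ with $3 \leq p \leq q$ odd and $(p,q) \neq (3,5)$, we do not decide whether there is a foliation by flats, not all of which are compact.

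\begin{table}[ht]
\caption{Totally geodesic fibrations $\Sigma \to M \to B$} \label{list}
\begin{tabular}{|llll|}
\hline
$M$ & $\Sigma$ & $B$ & Comments \\
\hline
$SO_{2n}/U_n$ & $SO_{2n-2}/U_{n-1}$ & $S^{2n-2}$ & $n \geq 4$ \\
$SO_7/SO_2SO_5$ & $\CC P^2$ & $S^6$ & \\
$SO_7/SO_2SO_5$ & $S^2$ & $G_2/SO_4$ & \\
\hline
$SO_8/SO_3SO_5$ & $S^3$ & $SO_7/SO_3SO_4$ & \\
$SU_{2n}/Sp_n$ & $SU_{2n-2}/Sp_{n-1}$ & $S^{4n-3}$ & $n \geq 3$ \\
$L$ & $SU_2$ & $L/SU_2$ & $L$ simple, $\rk(L) \geq 2$ \\
\hline
\end{tabular}
\end{table}

\section{Preliminaries and notations}

Our reference for symmetric spaces and their classification is \cite{H01}. Throughout, $M = G/K$ is an irreducible simply connected symmetric space of compact type. The group $G$ is compact, connected and semisimple and acts almost effectively, and the isotropy group $K$ of the base point $o$ is connected. We write $\g = \kk \oplus \p$ for the Cartan decomposition and $\theta$ for the involution, and we identify $\p$ with $T_oM$.

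Complete totally geodesic submanifolds through $o$ correspond to Lie triple systems $E \subseteq \p$. Each $E$ is the orthogonal sum of an abelian part and the semisimple part $[[E,E],E]$, and the latter is a sum of irreducible factors. For a semisimple Lie triple system $V$ we put $\kk' = [V,V]$ and $\g' = \kk' \oplus V$. The corresponding connected subgroups $K'$ and $G'$ are compact, and $\Sigma = G' \cdot o$ is the totally geodesic submanifold tangent to $V$.

We denote by $\ct$ the \emph{complexified} Lie algebra of a maximal torus of $K$, and by $W_K$ the Weyl group. The degrees of a compact connected Lie group $L$ are the degrees of its basic invariant polynomials, and $d(L)$ is the largest one. Let $J \subset \CC[\ct]^{W_K} = H^*(BK;\CC)$ be the ideal generated by the restrictions of the homogeneous $G$-invariant polynomials of positive degree. By a theorem of H.~Cartan (see \cite[Chapter XI]{GHV76}), there is an isomorphism of algebras
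\begin{equation} \label{cartan}
H^*(M;\CC) \cong \big(\CC[\ct]^{W_K}/J\big) \otimes (\text{exterior algebra}),
\end{equation}
and the characteristic homomorphism of $G \to M$ is the quotient map onto the first factor.

We abbreviate $\pi_j(\cdot) \otimes \QQ$ to $\pi_j^\QQ(\cdot)$. The group $\pi^\QQ_{2j}(L)$ vanishes, and $\dim \pi_{2j-1}^\QQ(L)$ is the multiplicity of $j$ as a degree of $L$. By the homotopy sequence of $G \to M$, the dimension of $\pi_2^\QQ(M)$ is that of the centre of $\kk$. If $\kk$ has $m \geq 1$ simple ideals, then $\dim \pi_4^\QQ(M) = m-1$.

\begin{lm} \label{pont}
Assume that $\kk = \kk_1 \oplus \kk_2$ with $\kk_1 \cong \so_3$ and $\kk_2$ simple. Let the Killing form of $\kk_i$ be $\kappa_i$ times the restriction of the Killing form of $\g$, and put $\Lambda = G \times_K \kk_1$. Then, in real cohomology, $p_1(\Lambda) \neq 0$ and
\[
p_1(TM) = \rho(M)\, p_1(\Lambda), \qquad \text{where } \rho(M) = \kappa_2/\kappa_1 - 1.
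\]
\end{lm}

\begin{proof}
Up to a universal factor, the first Pontryagin class of an associated bundle is the class of the trace form of the representation. Let $b_i$ be the class of the Killing form of $\g$ restricted to $\kk_i$. By (\ref{cartan}) we have $b_2 = -b_1 \neq 0$. The trace form of $\kk_1$ gives $\kappa_1b_1$, and that of $\p$ gives $(1-\kappa_1)b_1 + (1-\kappa_2)b_2 = (\kappa_2-\kappa_1)b_1$.
\end{proof}

The pair $(\kappa_1,\kappa_2)$ equals $(\frac{1}{q+1},\frac{q-2}{q+1})$ for $SO_{3+q}/SO_3SO_q$ with $q \neq 4$, and $(\frac{2}{m+2},\frac{m+1}{m+2})$ for $\HH P^m$. For $G_2/SO_4$ it is $(\frac12,\frac16)$ or $(\frac16,\frac12)$, depending on the choice of $\kk_1$. Therefore
\begin{equation} \label{rho}
\rho(SO_{3+q}/SO_3SO_q) = q-3, \quad \rho(\HH P^m) = \tfrac12(m-1), \quad \rho(G_2/SO_4) \in \{-\tfrac23, 2\}.
\end{equation}

\section{Foliations and structure groups} \label{fol}

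We call a closed connected subgroup $H$ of $K$ a \emph{structure group} of $M$ if $G \to M$ has a principal $H$-subbundle. In this section we attach structure groups to totally geodesic foliations. The leaves of such a foliation are complete because $M$ is compact. We first record a standard fact.

\begin{lm} \label{finite}
There are only finitely many $K$-conjugacy classes of semisimple Lie triple systems in $\p$.
\end{lm}

\begin{proof}
Up to isomorphism there are finitely many compact semisimple Lie algebras with involution $(\s,\sigma)$ such that $\dim(\s) \leq \dim(\g)$. For each of them, the homomorphisms $\varphi : \s \to \g$ with $\varphi\sigma = \theta\varphi$ form a real algebraic set. Since $H^1(\s,\g) = 0$, every infinitesimal deformation of $\varphi$ in this set is induced by an element of $\g$, which we may replace by its $\kk$-component. So the $K$-orbits in this set are open, and hence finite in number.
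\end{proof}

For Riemannian foliations of Lie groups, the separation of the flat part in the next result appears in \cite{Sp17}.

\begin{prop} \label{structure}
Let $E$ be the tangent distribution of a totally geodesic foliation of $M$. Let $V$ be the semisimple part of $E_o$, and let $H$ be the identity component of the stabilizer of $V$ in $K$.
\begin{itemize}
\item[(i)] The semisimple part of every $E_x$ is congruent to $V$, and $H$ is a structure group.
\item[(ii)] Every irreducible factor of $V$ is the tangent space at $o$ of a totally geodesic foliation. The same holds for the abelian part of $E_o$ if it is nonzero.
\item[(iii)] Assume that $E_o = V$ and put $N = G'H$. Then all leaves are congruent to $\Sigma = N/H$. They are the fibres of a bundle $M = P/H \to B = P/N$, where $P \to B$ is a principal $N$-bundle over a closed simply connected manifold.
\end{itemize}
\end{prop}

\begin{proof}
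Consider the Lie triple systems of dimension $\dim(E_o)$ whose semisimple part is conjugate to a given $V_1$. They are the spaces $\Ad(k)(V_1 \oplus A)$ with $k \in K$ and $A$ an abelian subspace of fixed dimension that centralizes $V_1$. Thus they form a compact set. By Lemma \ref{finite}, finitely many such sets partition the space of Lie triple systems of this dimension. As $G$ is connected, the map $g \mapsto g^{-1}E_{g \cdot o}$ takes its values in one of them.

The semisimple parts of the spaces $E_x$ are the images of a bundle map of constant rank, namely the curvature tensor, and so they form a smooth subbundle $E^s$. The set $\{g \in G : gV = E^s_{g \cdot o}\}$ is then a principal bundle whose group is the stabilizer of $V$. Since $M$ is simply connected, its component $P$ through the identity is a principal $H$-bundle. This proves (i).

An irreducible factor $V_1$ of $V$ is $H$-invariant, and therefore defines a subbundle $P \times_H V_1$ of $E$. Let $g \in P$ and $v \in g^{-1}E_{g \cdot o}$. The transvections $g\exp(tv)g^{-1}$ preserve the leaf through $g \cdot o$, so the curve $g\exp(tv)$ stays in $P$. These transvections induce parallel transport along the geodesic tangent to $gv$. Hence $P \times_H V_1$ is parallel along the leaves, and so is the orthogonal complement of $E^s$ in $E$. Both are therefore integrable with totally geodesic leaves. This proves (ii).

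If $E_o = V$, the leaf through $g \cdot o$ is $g\Sigma$ for every $g \in P$. Hence $P$ is invariant under right multiplication by the compact connected group $N$, and $N \cap K \subseteq P \cap K = H$. This gives the bundle in (iii). Its base is simply connected because $M$ is simply connected and $\Sigma$ is connected.
\end{proof}

In the situation of (iii) we call $\Sigma$ a \emph{semisimple fibre} of $M$, and an \emph{irreducible fibre} if $V$ is irreducible. The symbols $V$, $\kk'$, $\g'$ and $H$ then always have the above meaning. Since $K$ acts irreducibly on $\p$, we have $H \neq K$. Every derivation of $\g'$ is inner, and so there is a decomposition into ideals
\begin{equation} \label{ideals}
\h = \kk' \oplus \h_0, \qquad \h_0 = \{X \in \h : [X,V] = 0\}.
\end{equation}

\begin{lm} \label{fibre}
Let $\Sigma$ be a semisimple fibre of $M$.
\begin{itemize}
\item[(i)] The normal bundle of $\Sigma$ is trivial.
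\item[(ii)] The maps $\pi^\QQ_{2j}(\Sigma) \to \pi^\QQ_{2j}(M)$ are injective.
\item[(iii)] If $\chi(M) \neq 0$, then $\Sigma$ is simply connected and $\chi(M) = \chi(\Sigma)\chi(B)$, where both factors are at least $2$.
\item[(iv)] Assume that $\chi(M) \neq 0$, and that the first nonzero rational cohomology group of $M$ in positive degree is spanned by a class $u$, some power of which spans the top degree. Then $u|_\Sigma \neq 0$.
\end{itemize}
\end{lm}

\begin{proof}
Part (i) holds for the fibre of any bundle. The boundary map $\pi_{2j+1}(B) \to \pi_{2j}(\Sigma)$ factors through the finite group $\pi_{2j}(N)$, which gives (ii).

Let $\chi(M) = \chi(\Sigma)\chi(B) \neq 0$. Then $H$ has maximal rank in $N$, so $\Sigma$ is simply connected and has no odd rational cohomology. Multiplication by the vertical Euler class, followed by integration over the fibre, shows that $H^*(B;\QQ)$ injects into $H^*(M;\QQ)$. So $B$ has no odd rational cohomology either. This proves (iii), and it shows that the Serre spectral sequence collapses. In (iv), $u|_\Sigma = 0$ would therefore imply that $u$ comes from $B$, which is impossible since $\dim(B) < \dim(M)$.
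\end{proof}

We now turn to flat leaves.

\begin{prop} \label{flat}
Let $E$ be the tangent distribution of a totally geodesic foliation of $M$ with flat leaves. Then $\chi(M) = 0$. If all leaves are compact, then $M$ has a structure group that fixes a nonzero vector of $\p$.
\end{prop}

\begin{proof}
Regard $E_x$ as a space of infinitesimal transvections at $x$. It is then an abelian subalgebra of $\g$, and this subalgebra is constant along each leaf. For $\xi \in \g$, the orthogonal projection of $\xi$ onto $E_x$ defines a section of $E$ whose zero set is a union of leaves. These sections generate $E$.

We show by induction on the dimension that $\chi(Y) = 0$ for every closed connected orientable submanifold $Y$ that is a union of leaves. By Sard's theorem, we can choose $\xi$ so that the section of $E|_Y$ is transverse to zero. The bundle $E$ is orientable, so the components $Y_i$ of the zero set are submanifolds of the same kind and of smaller dimension. The normal bundle of $Y_i$ in $Y$ is $E$, and hence
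\[
(TY/E)|_{Y_i} \cong (TY_i/E) \oplus E \cong TY_i.
\]
From $e(TY) = e(E)e(TY/E)$ we get $\chi(Y) = \sum_i \pm\chi(Y_i) = 0$, where the sum may be empty.

The tangent space of a compact flat is conjugate to a rational subspace of a fixed maximal abelian subspace of $\p$. If all leaves are compact, the continuous map that assigns to $x$ the congruence class of $E_x$ therefore has a countable connected image in a metrizable space. So it is constant. As in Proposition \ref{structure}, the identity component of the stabilizer of $E_o$ is a structure group. It normalizes the torus $\exp(E_o)$ and hence centralizes it.
\end{proof}

The following examples are classical.

\begin{prop} \label{examples}
All fibrations in Table \ref{list} exist and have totally geodesic fibres.
\end{prop}

\begin{proof}
A simple Lie group is fibred by the cosets of a root subgroup $SU_2$. The points of $SO_{2n}/U_n$ are orthogonal complex structures $I$ on $\RR^{2n}$, and those of $SU_{2n}/Sp_n$ are antiunitary maps $I$ of $\CC^{2n}$ with $I^2 = -1$. In both cases we send $I$ to the unit vector $Ie_1 \perp e_1$. The fibres are congruent to the standard subspace with $n$ replaced by $n-1$.

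An oriented plane in $\RR^7$ with oriented orthonormal basis $u,v$ determines the vector $w = u \times v$ and the associative $3$-plane spanned by $u,v,w$. The planes with given $w$ are the complex lines in $w^\perp \cong \CC^3$, and the planes in a given $3$-plane form a sphere $S^2$. Finally, every oriented $3$-plane in $\RR^8$ lies in a unique Cayley $4$-plane, and the oriented $3$-planes in a given $4$-plane form a sphere $S^3$. All these submanifolds are totally geodesic. Each map is equivariant under a group that is transitive on the base, and so it is a fibration.
\end{proof}

\begin{re}
{\rm As observed by Gluck and Warner for $S^3$, such fibrations are flexible. In Proposition \ref{structure}(iii), the base $B$ is a submanifold of positive codimension in $G/N$ whose preimage in $G/H$ projects diffeomorphically onto $M$. Every submanifold that is $C^1$-close to $B$ has the same property, and yields another fibration of $M$ with fibres congruent to $\Sigma$.}
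\end{re}

\section{General obstruction results}

Let $Z(M) \subseteq \ct$ be the set of common zeros of all homogeneous $G$-invariant polynomials whose degree lies between $1$ and $d(K)$. For a closed connected subgroup $H$ of $K$ we choose the maximal tori so that $\ct_H \subseteq \ct$, where $\ct_H$ is again complexified.

\begin{prop} \label{variety}
Let $H$ be a structure group of $M$, and let $Y \subseteq Z(M)$ be an irreducible algebraic subset. After replacing $Y$ by $wY$ for a suitable $w \in W_K$, the following hold:
\begin{itemize}
\item[(i)] $Y \subseteq \ct_H$;
\item[(ii)] every $\gamma \in W_K$ with $\gamma Y = Y$ agrees on the linear span of $Y$ with an element of $W_H$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y_1,\ldots,y_m$ be basic invariants of $W_H$, ordered by increasing degree. The map $y = (y_1,\ldots,y_m) : \ct_H \to \CC^m$ is surjective and its fibres are the $W_H$-orbits. At a point over $(0,\ldots,0,1)$, all homogeneous $W_H$-invariants of positive degree less than $d(H)$ vanish, whereas some basic invariant of $W_K$ does not. Thus $d(H) \leq d(K)$.

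We compose the characteristic homomorphism of the $H$-bundle with the projection onto the first factor in (\ref{cartan}). This gives a homomorphism of graded algebras
\[
\varphi : \CC[\ct_H]^{W_H} \to \CC[\ct]^{W_K}/J \quad \text{with} \quad \varphi(f|_{\ct_H}) = f + J \ \text{ for all } f \in \CC[\ct]^{W_K}.
\]
Choose homogeneous representatives $\tilde y_i \in \CC[\ct]^{W_K}$ of the classes $\varphi(y_i)$. For a basic invariant $f$ of $W_K$ write $f|_{\ct_H} = F(y)$. Then $f - F(\tilde y)$ is a homogeneous element of $J$ of degree at most $d(K)$, and so it vanishes on $Z(M)$.

Given $z \in Z(M)$, choose $z' \in \ct_H$ with $y(z') = \tilde y(z)$. Then $f(z') = F(\tilde y(z)) = f(z)$ for every basic invariant $f$, and hence $z' \in W_Kz$. It follows that $Z(M)$ is covered by the finitely many algebraic sets
\[
\{z \in \ct : wz \in \ct_H \text{ and } y(wz) = \tilde y(z)\}, \qquad w \in W_K.
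\]
One of them contains the irreducible set $Y$. Since $\tilde y$ is $W_K$-invariant, we have $Y \subseteq \ct_H$ and $y = \tilde y$ on $Y$ after replacing $Y$ by $wY$.

If $\gamma Y = Y$, then $y(\gamma z) = \tilde y(\gamma z) = \tilde y(z) = y(z)$ for all $z \in Y$. So $Y$ is covered by the sets $\{z \in \ct_H : \gamma z = uz\}$ with $u \in W_H$, and again one of them contains $Y$.
\end{proof}

A connected subgroup of $K$ with the same maximal torus and the same Weyl group equals $K$. This gives:

\begin{cor} \label{span}
If $Z(M)$ contains a $W_K$-invariant irreducible algebraic subset that spans $\ct$, then $K$ is the only structure group of $M$.
\end{cor}

Such subsets come from trinomials. For $n \geq 3$ define
\begin{align*}
Y_n & = \{x \in \CC^n : \textstyle\prod_i (t-x_i) = t^n + at + b \text{ for some } a,b \in \CC\}, \\
Y'_n & = \{x \in \CC^n : (x_1^2,\ldots,x_n^2) \in Y_n\}.
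\end{align*}

\begin{lm} \label{trinomial}
The sets $Y_n$ and $Y'_n$ are irreducible. The set $Y_n$ spans the hyperplane $\sum x_i = 0$, and the homogeneous invariants of $W(A_{n-1})$ of positive degree less than $n-1$ vanish on it. The set $Y'_n$ spans $\CC^n$, and the homogeneous invariants of $W(B_n)$ of positive degree less than $2n-2$ vanish on it.
\end{lm}

\begin{proof}
Each set is the preimage of a plane under the finite flat map $\CC^n \to \CC^n/W$, so each of its components maps onto that plane. For irreducibility it therefore suffices that the monodromy group is all of $W$. For $a \neq 0$, the polynomial $t^n + at$ has simple critical points with distinct critical values. Its monodromy group is transitive and generated by transpositions, and hence is the symmetric group. For $Y_n'$, a small loop around $b = 0$ with $a \neq 0$ in addition changes the sign of exactly one coordinate, and we get $W(B_n)$. The spans are as stated because they are nonzero and $W$-invariant. The vanishing statements hold by definition.
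\end{proof}

We will also need an elementary obstruction that sees torsion.

\begin{lm} \label{null}
Let $H$ be a structure group of $M$, and let $X$ be a finite complex. If a map $f : X \to K$ is null-homotopic in $G$, then it is homotopic in $K$ to a map into $H$.
\end{lm}

\begin{proof}
A null-homotopy projects to a map from the suspension of $X$ to $M$, along which $G \to M$ pulls back to the bundle with clutching function $f$. This bundle reduces to $H$.
\end{proof}

\section{Grassmannians} \label{grass}

\begin{prop} \label{classical}
The group $K$ is the only structure group of each of the following spaces:
\begin{itemize}
\item[(i)] $SU_{p+q}/S(U_pU_q)$ and $Sp_{p+q}/Sp_pSp_q$ with $2 \leq p \leq q$, and $Sp_n/U_n$ with $n \geq 3$;
\item[(ii)] $SO_{p+q}/SO_pSO_q$ with $4 \leq p \leq q$, or with $p = 3$ and $q \geq 4$ even.
\end{itemize}
\end{prop}

\begin{proof}
We use standard coordinates on $\ct$. For the three spaces in (i) we have, respectively,
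\[
d(K) = q < p+q-1, \qquad d(K) = 2q < 2(p+q)-2, \qquad d(K) = n < 2n-2.
\]
By Lemma \ref{trinomial}, Corollary \ref{span} applies to $Y_{p+q}$, $Y'_{p+q}$ and $Y'_n$. For (ii) put $r = \rk(K)$.

{\sc Case 1: $p$ and $q$ are not both even.} The $G$-invariant polynomials restrict to invariants of $W(B_r)$, and $d(K) \leq q-1$. If $p+q$ is odd, then $2r-2 = p+q-3$. If $p$ and $q$ are odd, then $2r-2 = p+q-4$ and $p \geq 5$. In both cases $d(K) < 2r-2$, and Corollary \ref{span} applies to $Y'_r$.

{\sc Case 2: $p = 2a$ and $q = 2b$.} Here $W_K = W(D_a) \times W(D_b)$ and $d(K) = q-2 < 2r-4$. Let $X_i$ be the set of points with $x_i = 0$ whose other coordinates form a point of $Y'_{r-1}$. The Pfaffian vanishes on $X_i$, and so $X_i \subseteq Z(M)$. By Proposition \ref{variety}, there are indices $i \leq a < j$ such that its conclusions hold for $X_i$ and $X_j$. These sets span two different hyperplanes, so $\ct_H = \ct$. Every $\gamma \in W(D_b)$ preserves $X_i$, and thus agrees on the hyperplane $x_i = 0$ with an element of $W_H$. As $W_K$ does not contain the reflection in this hyperplane, $\gamma \in W_H$. In the same way $W(D_a) \subseteq W_H$, and hence $H = K$.
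\end{proof}

\begin{prop} \label{AI}
The group $SO_n$ is the only structure group of $SU_n/SO_n$, $n \geq 3$.
\end{prop}

\begin{proof}
For a line $\ell$ in $\RR^n$ let $P_\ell$ be the orthogonal projection onto $\ell$, and fix a line $\ell_0$. The maps $\ell \mapsto \exp(itP_\ell)\exp(-itP_{\ell_0})$, $0 \leq t \leq \pi$, form a null-homotopy in $SU_n$ of the reflection map $\RR P^{n-1} \to SO_n$. The image of the reflection map in homology generates the Pontryagin ring $H_*(SO_n;\ZZ_2)$ (see \cite[Section 3.D]{Ha02}). By Lemma \ref{null}, the inclusion of a structure group $H$ into $SO_n$ is therefore surjective in homology modulo $2$. Hence $\dim(H) = \dim(SO_n)$.
\end{proof}

For $M = SO_{p+q}/SO_pSO_q$ we identify $\p$ with $\Hom(\RR^p,\RR^q)$. Let $V_p(\RR^n)$ be the Stiefel manifold of orthonormal $p$-frames. The theorem of Eckmann and Whitehead on vector cross products (see \cite{W63}) says that, for $2 \leq p \leq n-2$, the bundle $V_{p+1}(\RR^n) \to V_p(\RR^n)$ has a section only if $(p,n)$ is $(2,7)$ or $(3,8)$.

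\begin{lm} \label{cross}
Let $H$ be a structure group of $M = SO_{p+q}/SO_pSO_q$, where $p \in \{2,3\}$ and $q \geq 3$. Then the projection $H \to SO_p$ is surjective. Let $H_1$ be its kernel, and let $H_2$ be the commutator subgroup of the identity component of $H_1$. If $H_2$ fixes a nonzero vector of $\p$, then $q = 5$.
\end{lm}

\begin{proof}
The tautological bundle of rank $p$ is nontrivial, because its Euler class (for $p = 2$) or its first Pontryagin class (for $p = 3$) is nonzero. For $p = 3$ we have $H^2(M;\ZZ) = 0$, so a reduction to $SO_2$ would trivialize it. This gives the surjectivity.

The $H$-bundle is now a principal $H_1$-bundle over the oriented frame bundle $V_p(\RR^{p+q})$ of the tautological bundle. This manifold is $2$-connected and the identity component of $H_1/H_2$ is a torus, so the bundle reduces further to $H_2$. If $H_2$ fixes $A \in \p \setminus \{0\}$, then it fixes every vector in $A(\RR^p) \subseteq \RR^q$. A fixed unit vector defines a section of $V_{p+1}(\RR^{p+q}) \to V_p(\RR^{p+q})$.
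\end{proof}

\begin{prop} \label{threeplanes}
Let $M = SO_{3+q}/SO_3SO_q$ with $q \geq 7$ odd. Then $M$ has no irreducible fibre, and no structure group of $M$ fixes a nonzero vector of $\p$.
\end{prop}

\begin{proof}
Let $H$ be a structure group, and put $r = \frac12(q+1)$ and $\omega = e^{\pi i/r}$. Since $d(K) = 2r-2$, the line through $x = (1,\omega,\ldots,\omega^{r-1})$ lies in $Z(M)$. By Proposition \ref{variety} we may assume that $x \in \ct_H$. The eigenvalues of $x$ on $\CC^3$ are $0,\pm1$. Its eigenvalues on $\CC^q$ are $0$ and the $2r$-th roots of unity other than $\pm1$. There is no $\lambda$ such that $\lambda-1,\lambda,\lambda+1$ all belong to the latter set. Indeed, $\lambda = 0$ is impossible, and $|\lambda| = 1$ implies $|\lambda-1|^2 + |\lambda+1|^2 = 4$. Consequently,
\begin{equation} \label{tensor}
\text{$\RR^q$ has no $H$-submodule isomorphic to $U \otimes \RR^3$ with $U \neq 0$.}
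\end{equation}
By Lemma \ref{cross}, $H$ acts on $\RR^3$ as the full group $SO_3$. A nonzero fixed vector in $\p$ would thus be an equivariant embedding $\RR^3 \to \RR^q$, contrary to (\ref{tensor}).

Now assume that $H$ belongs to an irreducible fibre $\Sigma$. The ideal $\kk'$ of $\h$ projects onto $0$ or onto $\so_3$.

{\sc Case 1: $\kk'$ projects onto $0$.} Then $A^TB = B^TA$ for all $A,B \in V$. So $(A,B) \mapsto A^TB$ is a $K'$-invariant symmetric bilinear map on $V$. As $V$ is irreducible, $A^TB = \langle A,B\rangle C$ for some matrix $C \neq 0$. This matrix commutes with $H$ and hence is scalar. Then $A \otimes v \mapsto Av$ embeds $V \otimes \RR^3$ into $\RR^q$, contrary to (\ref{tensor}).

{\sc Case 2: $\kk'$ projects isomorphically onto $\so_3$.} By (\ref{ideals}), the kernel of $\h \to \so_3$ is $\h_0$, which acts trivially on $V$. Lemma \ref{cross} gives $q = 5$, a contradiction.

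{\sc Case 3: $\kk'$ projects onto $\so_3$ with kernel $\kk_2' \neq 0$.} We have $\pi_2^\QQ(M) = 0$ and $\dim \pi_4^\QQ(M) = 1$, so $\kk_2'$ is simple by Lemma \ref{fibre}(ii). Since $\rk(\Sigma) \leq 3$, the classification of symmetric spaces shows that the universal cover $\tilde\Sigma$ is $SO_{3+m}/SO_3SO_m$, $\HH P^m$ or $G_2/SO_4$. The bundle $\Lambda$ of $M$ pulls back to that of $\tilde\Sigma$. By Lemmas \ref{pont} and \ref{fibre}(i) we get $\rho(\tilde\Sigma) = q-3 \geq 4$. According to (\ref{rho}), the only possibilities are $\tilde\Sigma = SO_{3+q}/SO_3SO_q$ and $\tilde\Sigma = \HH P^{2q-5}$. Neither has dimension less than $3q = \dim(M)$.
\end{proof}

Since $SO_6/SO_3SO_3 \cong SU_4/SO_4$, we have now dealt with all real Grassmannians of rank $\geq 3$ other than $SO_8/SO_3SO_5$.

\section{Hermitian symmetric spaces} \label{herm}

Let $\Sigma$ be an irreducible fibre of a Hermitian symmetric space $M$, and let $u$ generate $H^2(M;\ZZ)$. By Lemma \ref{fibre}, $\Sigma$ is simply connected and $u|_\Sigma$ is rationally nonzero. So $\Sigma$ is itself an irreducible Hermitian symmetric space.

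\begin{prop} \label{quadric}
Let $\Sigma$ be an irreducible fibre of the quadric $Q^n = SO_{n+2}/SO_2SO_n$, $n \geq 3$. Then $(n,\Sigma)$ is $(5,S^2)$, $(5,\CC P^2)$ or $(6,\CC P^3)$.
\end{prop}

\begin{proof}
If $\dim(\Sigma) = 2$, the semisimple group $H_2$ of Lemma \ref{cross} acts trivially on $V$, and so $n = 5$. Otherwise, by Klein's classification of the totally geodesic submanifolds of $Q^n$ (\cite{K08}), $\Sigma$ is a subquadric $Q^k$ with $3 \leq k < n$ or a linear subspace $\CC P^k$ with $4 \leq 2k \leq n$. We have $p_1(Q^n) = (n-2)u^2$ and $p_1(\CC P^k) = (k+1)u^2$. Triviality of the normal bundle excludes $Q^k$, and for $\CC P^k$ it gives $n = k+3$. Together with $4 \leq 2k \leq n$ this leaves $k \in \{2,3\}$.
\end{proof}

\begin{prop} \label{DIII}
Every irreducible fibre of $M = SO_{2n}/U_n$, $n \geq 5$, is congruent to the standard subspace $SO_{2n-2}/U_{n-1}$.
\end{prop}

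\begin{proof}
As $d(K) = n < 2n-4$, the set $Y'_{n-1} \times \{0\}$ lies in $Z(M)$. By Proposition \ref{variety} we may assume that $\ct_H$ contains the hyperplane $x_n = 0$, and that $W_H$ induces on it all permutations of the coordinates. The product of $H$ with the centre of $U_n$ then has maximal rank, and its Weyl group contains these permutations. So $H$ contains $SU_{n-1}$, and hence $U_{n-1}$. Therefore $V$ is one of the two inequivalent irreducible summands in $\p = \Lambda^2\CC^{n-1} \oplus \CC^{n-1}$.

The first summand gives the stated subspace. The second gives $\Sigma = \CC P^{n-1}$. In terms of the Chern roots $x_i$ of the tautological bundle we have $\sum x_i^2 = 0$, and thus
\[
p_1(TM) = \sum_{i<j}(x_i+x_j)^2 = (x_1 + \ldots + x_n)^2.
\]
On $\Sigma$ the class $x_n$ is a generator and $x_1 + \ldots + x_{n-1} = x_n$. So the normal bundle has $p_1 = (4-n)x_n^2 \neq 0$, which is impossible.
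\end{proof}

\begin{prop} \label{excherm}
The spaces $E_6/Spin_{10}U_1$ and $E_7/E_6U_1$ have no irreducible fibre.
\end{prop}

\begin{proof}
Let $M = E_6/Spin_{10}U_1$. Since $\chi(M) = 27$, Lemma \ref{fibre}(iii) gives $\chi(\Sigma) \in \{3,9\}$. The only irreducible Hermitian symmetric spaces with these Euler characteristics are $\CC P^2$ and $\CC P^8$. The second is excluded because $\rk(SU_9) > \rk(E_6)$. The Chern roots of $TM$ are the sixteen classes $\frac34u + \frac12(\pm y_1 \pm \ldots \pm y_5)$ with an even number of minus signs, and the Killing form gives the relation $\frac34u^2 + \sum y_i^2 = 0$. Thus $p_1(TM) = 9u^2 + 4\sum y_i^2 = 6u^2$. This class cannot restrict to $p_1(\CC P^2)$, which is three times a generator.

Let $M = E_7/E_6U_1$. The number $9$ is a degree of $E_6$ but not of $E_7$. Lemma \ref{null} with $X = S^{17}$ shows that it is a degree of $H$. The only simple group of rank $\leq 6$ with this degree is $E_6$. So $H$ contains $E_6$ and acts irreducibly on $\p$, which contradicts the invariance of $V$.
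\end{proof}

We have $Sp_2/U_2 \cong Q^3$, $SO_8/U_4 \cong Q^6$ and $SO_6/U_3 \cong \CC P^3$. Combining the above with Proposition \ref{classical}(i), we obtain:

\begin{thm} \label{hermthm}
If $\Sigma$ is an irreducible fibre of a Hermitian symmetric space $M$ of rank $\geq 2$, then $(M,\Sigma)$ is one of the first three pairs in Table \ref{list}.
\end{thm}

\section{Exceptional symmetric spaces} \label{exc}

We begin with the inner spaces, that is, those with $\rk(K) = \rk(G)$. The link between zeros of invariants and eigenvectors used below is taken from Springer's work \cite{S74}. We write $\Phi_d$ for the $d$-th cyclotomic polynomial.

\begin{lm} \label{maxrank}
Let $M$ be an exceptional inner symmetric space that is not Hermitian. Then every structure group $H$ of $M$ has maximal rank.
\end{lm}

\begin{proof}
Let $d > d(K)$ be a degree of $G$ with $\deg(\Phi_d) > \frac12\rk(G)$. Choose $x \neq 0$ in $\ct$ at which all basic invariants of $G$ vanish except the one of degree $d$. Then $\CC x \subseteq Z(M)$, and by Proposition \ref{variety} we may assume that $x \in \ct_H$. The invariants take the same values at $x$ and at $\zeta x$, where $\zeta = e^{2\pi i/d}$. So $wx = \zeta x$ for some $w \in W_G$. The eigenvalue $\zeta$ is simple by our assumption on $\deg(\Phi_d)$. Both $w$ and $\ct_H$ are defined over $\QQ$, so $\ct_H$ contains all Galois conjugates of $\CC x$. Thus it contains the space $\ker \Phi_d(w)$, of dimension $\deg(\Phi_d)$.

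For $G = G_2, F_4, E_6, E_8$ we have $d(K) \leq 2, 6, 6, 18$, respectively. We take $d = 6, 12, 9, 30$, and then $\deg(\Phi_d) = \rk(G)$.

For $G = E_7$ we have $d(K) \leq 10$, and we can take both $d = 14$ and $d = 18$. If $\rk(H) < 7$, then $\ct_H = \ker\Phi_{14}(w) = \ker\Phi_{18}(w')$ for some $w,w' \in W_G$. The elements $w^2$ and $w'^2$ have orders $7$ and $9$ and fix the line $\ct_H^\perp$ pointwise. So they lie in a common proper parabolic subgroup of $W(E_7)$. Such a subgroup has order divisible by $7$ only if it is of type $A_6$, and then it has no element of order $9$.
\end{proof}

\begin{prop} \label{excinner}
An exceptional inner symmetric space $M$ that is not Hermitian has no irreducible fibre.
\end{prop}

\begin{proof}
The Cayley plane has $\chi(M) = 3$ and is excluded by Lemma \ref{fibre}(iii). For the other spaces, let $\Sigma$ be an irreducible fibre. Then $\chi(\Sigma) \neq 0$, so $\g'$ is simple and $\Sigma$ is inner. Since $\pi_2^\QQ(M) = 0$, the algebra $\kk'$ is semisimple by Lemma \ref{fibre}(ii). By Lemma \ref{maxrank}, a maximal torus of $G$ normalizes $\g'$ and $\kk'$. Their complexifications are therefore generated by root spaces of $\g$.

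{\sc Case 1: $M$ is quaternionic K\"ahler.} Then $\kk = \kk_1 \oplus \kk_2$ as in Lemma \ref{pont}, where $\kk_1$ defines the quaternionic structure. The class $p_1(\Lambda)$ spans $H^4(M;\QQ)$. It is a multiple of the fundamental $4$-form, whose top power is nonzero (\cite{Kr66}). By Lemma \ref{fibre}(iv) we have $p_1(\Lambda)|_\Sigma \neq 0$. Hence $\kk'$ projects onto $\kk_1$. Being generated by root spaces, it contains $\kk_1$, and so $\kk' = \kk_1 \oplus \kk_2'$ with $\kk_2' \subsetneq \kk_2$.

We have $\kk_2' \neq 0$ because $H^4(\Sigma;\QQ) \neq 0$, and $\kk_2'$ is simple by Lemma \ref{fibre}(ii). The Killing form of $\g$ restricts to a multiple of that of $\g'$. Thus $\rho(\Sigma) = \kappa_2'/\kappa_1 - 1$, where $\kappa_2'$ is the ratio of the Killing forms of $\kk_2'$ and $\g$. Since $\kk_2'$ is not an ideal of $\kk_2$, we have $\kappa_2' < \kappa_2$. Then $\rho(\Sigma) < \rho(M)$, which contradicts the triviality of the normal bundle.

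{\sc Case 2: $M$ is $E_7/SU_8$ or $E_8/Spin_{16}$.} Here $\pi_4^\QQ(M) = 0$, so $\kk'$ is simple. Moreover, $\g'$ is simply laced. The only inner symmetric spaces with these two properties are $E_7/SU_8$ and $E_8/Spin_{16}$. So $\Sigma$ is the first of them and $M$ is the second. But $3$ is a degree of $SU_8$ and not of $E_7$ or $Spin_{16}$. Hence $\pi_6^\QQ(\Sigma) \neq 0$ and $\pi_6^\QQ(M) = 0$, contrary to Lemma \ref{fibre}(ii).
\end{proof}

It remains to treat the two outer spaces. In both cases we take $G$ simply connected.

\begin{prop} \label{EI}
The group $K = Sp_4/\{\pm1\}$ is the only structure group of $M = E_6/Sp_4$.
\end{prop}

\begin{proof}
Let $H \neq K$ be a structure group. The space $\ct$ is the fixed space of the diagram automorphism in a Cartan subalgebra of $E_6$. So the $G$-invariant polynomials restrict to invariants of the group $W(F_4)$, which has degrees $2,6,8,12$ and contains $W_K$ with index $3$. Let $c$ be a Coxeter element of $W(F_4)$. Its characteristic polynomial is $\Phi_{12}$. Since $W_K$ contains a Sylow $2$-subgroup, we can choose $c$ so that $c^3 \in W_K$.

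As $d(K) = 8$, every eigenline of $c$ lies in $Z(M)$. We apply Proposition \ref{variety} to one of them. Its Galois conjugates span $\ct$, so $\ct_H = \ct$, and $W_H$ contains a conjugate of $c^3$. The square of this element is $-1$. A connected subgroup of maximal rank in $Sp_4$ is a product of groups $Sp_k$ and $U_k$. Its Weyl group contains a square root of $-1$ only if all factors are of the form $Sp_k$ with $k$ even. Therefore $H = (Sp_2 \times Sp_2)/\{\pm1\}$.

Let $\omega_1,\omega_2$ be the symplectic forms on the two summands of $\CC^8 = \CC^4 \oplus \CC^4$. In the module $\p \otimes \CC = \Lambda^4\CC^8/\big((\omega_1+\omega_2) \wedge \Lambda^2\CC^8\big)$, the $H$-invariants are spanned by $\omega_1 \wedge \omega_2$. So the centralizer of $\h$ in $\g$ is a line $\RR v \subset \p$, and $v$ is also fixed by the element of $K$ that interchanges the two summands. Scale $v$ so that $\tau = \exp(v)$ is the involution in the circle $\exp(\RR v)$. Then $\tau$ is fixed by $\theta$, so it lies in $K$ and is the nontrivial central element of $H$. Its centralizer in $K$ is generated by $H$ and the interchange, and hence fixes $v$. Let $X$ be the conjugacy class of $\tau$ in $K$. The maps $k\tau k^{-1} \mapsto \exp(t\Ad(k)v)$ are well defined and contract $X$ in $G$. By Lemma \ref{null}, $X$ can be deformed into $H$.

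Let $\alpha \in H^1(K;\ZZ_2)$ be the class of the covering $Sp_4 \to K$. Its restriction to $H$ is pulled back from $Sp_2/\{\pm1\} = SO_5$, where its eighth power vanishes (see \cite[Section 3.D]{Ha02}). Thus $\alpha^8|_X = 0$.

On the other hand, $X$ is the quotient by $\pm1$ of the space $\tilde X \cong Sp_4/Sp_2Sp_2$ of traceless self-adjoint involutions of $\HH^4$. The Clifford algebra on six generators of square $1$ is the algebra of quaternionic $4 \times 4$ matrices. So there is an odd map $S^5 \to \tilde X$, and $\alpha^5|_X \neq 0$. In positive degrees less than $8$, the only nonzero group $H^j(\tilde X;\ZZ_2)$ is $H^4 \cong \ZZ_2$. In the spectral sequence of $\tilde X \to X \to \RR P^\infty$, only the differential $d_5$ can therefore hit $\alpha^8$. It vanishes on the generator of $H^4$ because $\alpha^5$ survives, and hence on the whole row. So $\alpha^8|_X \neq 0$, a contradiction.
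\end{proof}

The last proof uses the calculation with Adams operations from Adams and Atiyah \cite{AA66}.

\begin{prop} \label{EIV}
The group $F_4$ is the only structure group of $M = E_6/F_4$.
\end{prop}

\begin{proof}
By Araki (\cite{A61}), $H^*(M;\ZZ)$ is an exterior algebra on generators of degrees $9$ and $17$, and modulo $2$ the operation $Sq^8$ maps the first to the second. So $M \simeq S^9 \cup e^{17} \cup e^{26}$. By Freudenthal's theorem, the $17$-skeleton is the suspension $SX$ of a complex $X = S^8 \cup e^{16}$ with odd Hopf invariant. For a real vector bundle $\xi$ over $M$, let $\varepsilon(\xi) \in \KO(S^9) = \ZZ_2$ be the stable class of its restriction to the bottom cell.

{\sc Step 1: $\varepsilon(TM) = 1$.} Under $Spin_9$ we have $\p = \RR \oplus \RR^9 \oplus \RR^{16}$. On the orbit $Spin_{10}/Spin_9 = S^9$, the bundle $TM$ is thus stably isomorphic to the spinor bundle of rank $16$. Its clutching function is Clifford multiplication on an irreducible graded module, and so it generates $\KO(S^9)$ by \cite{ABS64}. The inclusion of this orbit factors up to homotopy through the bottom cell, which proves the claim.

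{\sc Step 2: $\varepsilon(P \times_{Spin_9} \p) = 0$ for every principal $Spin_9$-bundle $P$ over $M$.} The group $\KO(X)$ is free with a basis $y,y'$, where $y$ restricts to a generator on $S^8$ and $y'$ comes from $S^{16}$. The Adams operations have the form $\psi^ky = k^4y + \mu_ky'$ and $\psi^ky' = k^8y'$. The number $\mu_2$ is odd, because $\psi^2y \equiv y^2$ modulo $2$ and the Hopf invariant is odd. The identity $\psi^2\psi^3 = \psi^3\psi^2$ gives $\mu_3 = 27\mu_2$. For $z = my + m'y'$ we therefore have
\begin{equation} \label{adams}
\psi^2z \equiv my' \equiv z + \psi^3z \pmod 2.
\end{equation}

Let $L$ be the M\"obius bundle over $S^1$ and put $\eta = L-1$. Comparing the exact sequences of $(X,S^8)$ and its suspension, we see that $z \mapsto \eta z$ identifies $\KO(X)/2$ with $\KO(SX) \subset KO(S^1 \times X)$. In the latter ring $\eta^2 = 2\eta = 0$, and hence
\[
\lambda_t(\eta z) = \frac{\lambda_{Lt}(z)}{\lambda_t(z)} = 1 + \eta\, t\frac{d}{dt}\log\lambda_t(z).
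\]
This means that $\lambda^k(\eta z) = \eta\,\psi^kz$ for all $k \geq 1$.

Over $SX$, write the bundles associated with $\RR^9$ and $\RR^{16}$ as $9 + \eta z_1$ and $16 + \eta z_2$. The isomorphism of $Spin_9$-modules $\Lambda^2\RR^{16} \cong \Lambda^2\RR^9 \oplus \Lambda^3\RR^9$ yields
\[
16z_2 + \psi^2z_2 \equiv (9z_1 + \psi^2z_1) + (36z_1 + 9\psi^2z_1 + \psi^3z_1) \pmod 2,
\]
that is, $\psi^2z_2 \equiv z_1 + \psi^3z_1$. By (\ref{adams}), the coefficients of $y$ in $z_1$ and $z_2$ have the same parity. So $\eta(z_1+z_2)$ vanishes on $S^9$, as claimed.

{\sc Step 3.} Suppose that $H \neq F_4$ is a structure group. We may assume that $H$ is a maximal connected subgroup. By Dynkin (\cite{D52}) it has type $B_4$, $C_3A_1$, $A_2A_2$, $G_2A_1$ or $A_1$. Each simple factor either has rank $1$ or is conjugate in $F_4$ to a subgroup of $Spin_9$ or of $Sp_3$. Indeed, $G_2$ and the long root $A_2$ lie in $Spin_9$, and the short root $A_2$ lies in $Sp_3$.

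Since $M$ is $2$-connected, the $H$-bundle lifts to a fibre product of principal $H_i$-bundles $P_i$, where the $H_i$ are the simple factors of the universal cover of $H$. On the bottom cell, bundles are classified by $\pi_8$ of the structure group, and so
\[
\varepsilon(TM) = \sum_i \varepsilon(P_i \times_{H_i} \p).
\]
If $H_i$ maps into a conjugate of $Spin_9$, its term vanishes by Step 2. If it maps into a conjugate of $Sp_3$, its term vanishes because $\pi_8(Sp_3) = 0$. If $H_i = SU_2$, its term vanishes because the generator of $\pi_8(S^3) = \ZZ_2$ factors through $S^6$ (see \cite[Chapter V]{T62}) and $\pi_6(O) = 0$. This contradicts Step 1.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{examples}, (iv) implies (i) and (iii). Clearly (i) implies (ii).

Assume (iii). Then $M$ has an irreducible fibre by Proposition \ref{structure}. If $M$ is Hermitian, (iv) follows from Theorem \ref{hermthm}. The other classical spaces not listed in (iv) are excluded by Propositions \ref{classical}, \ref{AI} and \ref{threeplanes}. The other exceptional spaces not listed in (iv) are excluded by Propositions \ref{excinner}, \ref{EI} and \ref{EIV}.

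Finally assume (ii). By what we just proved, we may suppose that the leaves are flat. Proposition \ref{flat} shows that $\chi(M) = 0$ and that some structure group fixes a nonzero vector of $\p$. The spaces with $\chi(M) = 0$ that are not listed in (iv) are $SU_n/SO_n$, $E_6/Sp_4$, $E_6/F_4$, and $SO_{p+q}/SO_pSO_q$ with $3 \leq p \leq q$ odd and $(p,q) \neq (3,5)$. By Propositions \ref{classical}, \ref{AI}, \ref{threeplanes}, \ref{EI} and \ref{EIV}, none of them has such a structure group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maininner}]
By Propositions \ref{structure} and \ref{flat}, the leaves have no flat factor, and so the foliation is a fibration with a semisimple fibre $\Sigma$. Every irreducible factor of $T_o\Sigma$ is tangent to an irreducible fibre. By Theorem \ref{main}, $M$ is Hermitian, and by Theorem \ref{hermthm} so is each factor. Lemma \ref{fibre}(ii) gives $\dim\pi_2^\QQ(\Sigma) \leq 1$, so there is only one factor. Now Theorem \ref{hermthm} applies to $\Sigma$ itself.
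\end{proof}

\end{document}
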